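\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\spr}{\mathcal{B}_e}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\St}{St}

\title{Stabilizers of components of classical Springer fibers\\ via isotropic lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
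\maketitle

\begin{abstract}
Let $G$ be a complex symplectic or special orthogonal group, and let $e$ be a nilpotent element of its Lie algebra. The component group $A_e$ of the centralizer of $e$ permutes the irreducible components of the Springer fiber $\spr$. Hoang described the stabilizers of this action by even noncrossing partitions. We give a short proof of that theorem, uniform in types B, C and D. Projecting a flag to its first line yields a recursion for the set of stabilizers, and we check that even noncrossing partitions obey the same recursion. Neither the parameterization of components by signed domino tableaux nor the geometry of torus-fixed varieties is needed.
\end{abstract}

\section{Introduction}

Let $G$ be one of the complex groups $Sp_{2n}$, $SO_{2n+1}$, $SO_{2n}$, and let $e$ be a nilpotent element of its Lie algebra $\fg$. The Springer fiber $\spr$ is the variety of Borel subalgebras of $\fg$ that contain $e$. The finite abelian group $A_e=Z_G(e)/Z_G(e)^\circ$ permutes the set $\Irr(\spr)$ of its irreducible components. Denote by $\Stab(e)$ the set of stabilizers in $A_e$ of the elements of $\Irr(\spr)$.

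Spaltenstein \cite[II.6]{Sp82} described the $A_e$-set $\Irr(\spr)$, and van Leeuwen \cite{vL} recast the description in terms of signed domino tableaux and their clusters (see also \cite{P}). These descriptions are recursive and do not list the stabilizers. Lusztig and Sommers \cite[Section 3]{LS} conjectured a list for certain orbits, and Hoang \cite{H1} then found the list for every $e$. In type C it reads as follows. Let $\lambda$ be the Jordan type of $e$, and let $B_\lambda$ consist of $0$ and the distinct even parts of $\lambda$.

\begin{thm}[Hoang; Theorem~\ref{thm:C}]
The elements of $\Stab(e)$ correspond bijectively to the noncrossing partitions of $B_\lambda$ in which every block not containing $0$ contains an even number of parts of $\lambda$, counted with multiplicity.
\end{thm}

Theorem~\ref{thm:BD} is the version for types B and D.

The proof in \cite{H1} is written out for type C and has two independent halves. The first shows that every stabilizer has the stated form. It starts from van Leeuwen's parameterization and follows the open clusters as dominoes are added. The second shows that every such subgroup occurs, by passing to the fixed points of a torus in $\spr$. It uses results of De Concini, Lusztig and Procesi \cite{DLP}, a reduction to partitions with only even parts through a dimension count for attracting loci, and the towers of projective bundles constructed in \cite{H2}.

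We obtain both halves, in all three types, from one induction. We place the component groups $E_\lambda$ of the centralizers in the full isometry groups inside a single elementary abelian $2$-group with basis $(t_i)$. The stabilizers for $\lambda$ are then exactly the groups
\[
E_\lambda\cap A'\langle\tau\rangle .
\]
Here $A'$ is a stabilizer for a partition obtained from $\lambda$ by removing a suitable domino. The element $\tau$ is $1$ for a vertical domino and $t_it_{i-2}$ for a horizontal domino in a row of length $i$. To realize a given noncrossing partition it therefore suffices to find one domino that can be removed compatibly with it, and an innermost block supplies such a domino. This observation replaces the whole second half of \cite{H1}. The only results we quote are the standard facts on nilpotent orbits and centralizers in classical groups, and the dimension theorem for Springer fibers.

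Several ingredients come from earlier work. Stratifying $\spr$ by the first line of a flag is a classical method \cite{Sr,Sh,Sp82,vL}. Our Proposition~\ref{pro:geom} is what van Leeuwen's rules for clusters say about stabilizers; we prove it directly. Step~1 in the proof of Proposition~\ref{pro:comb} condenses the argument of \cite[Section 2.3]{H1}. Induction on a shortest interval of a noncrossing family appears, in a purely combinatorial setting, in \cite[2.8]{LS}. Xie \cite{X} also inducts on the first line of a flag, in order to classify the orbits in a different finite set, which records the total cohomology of $\spr$. There the occurrence of all orbit types is established separately, using orthogonal flag varieties.

\subsection{Corollaries}
Suppose that $G=Sp_{2n}$ and that $\lambda$ has $k$ distinct even parts, all of even multiplicity. Then the parity condition is empty, so $|\Stab(e)|$ is the Catalan number $\frac{1}{k+2}\binom{2k+2}{k+1}$. The comparison with Lusztig's subgroups and the application to the conjecture of Lusztig and Sommers in \cite[Section 4.1]{H1} use only the statement of the classification, and we do not repeat them.

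\subsection{Contents}
Section~2 states the results, deduces them from two recursions, and proves the combinatorial one. Section~3 proves the geometric one.

\section{Domino moves and a combinatorial description of $\Stab(e)$}

Let $V$ be a finite-dimensional complex vector space with a nondegenerate bilinear form. The form is either alternating (type C) or symmetric (type B if $\dim V$ is odd, type D if it is even). We allow every dimension, including $0$. Put $n=\lfloor \dim V/2\rfloor$. Write $I(V)$ for the isometry group, $G$ for its identity component and $\fg$ for its Lie algebra. Let $e\in\fg$ be a nilpotent endomorphism of $V$, and let $Z$ be its centralizer in $I(V)$.

Let $\lambda$ be the Jordan type of $e$, and let $r_i$ be the multiplicity of the part $i$. Call a positive integer \emph{good} if it is even in type C, or odd in types B and D. Call it \emph{bad} otherwise. The Jordan types that occur are those whose bad parts have even multiplicity, and $\lambda$ determines $e$ up to $I(V)$-conjugacy \cite[Section 5.1]{CM}. Put
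\[
B_\lambda=\{0\}\cup\{\text{good parts of }\lambda\}.
\]

Let $E$ be the elementary abelian $2$-group with one basis element $t_i$ for each good integer $i$. Set $t_0=1$ and $E_\lambda=\langle t_i : i\in B_\lambda\rangle$. The group $Z$ preserves the subspaces $K_i=\ker e\cap e^{i-1}V$. For $z\in Z$, define
\begin{equation}\label{eq:class}
[z]=\prod\{\,t_i : i \text{ is good and } \det(z\mid K_i/K_{i+1})=-1\,\}.
\end{equation}
The map $z\mapsto[z]$ identifies $Z/Z^\circ$ with $E_\lambda$ (see Section~3.1). In type C we have $A_e=E_\lambda$. In types B and D, the group $A_e\subset E_\lambda$ consists of the products of an even number of basis elements.

\subsection{Noncrossing partitions and the main results}

Let $B$ be a finite set consisting of $0$ and some good integers. Two elements of $B$ are \emph{neighbors} if no element of $B$ lies strictly between them.

\begin{defin}
A partition $\cL$ of $B$ into blocks is a \emph{noncrossing partition} (NCP) if, whenever $a<b$ lie in one block, every other block lies entirely inside or entirely outside the interval $(a,b)$. We write $L_0$ for the block containing $0$, and put
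\[
A_\cL=\langle\, t_at_b : a,b \text{ lie in the same block of }\cL\,\rangle\subset E .
\]
\end{defin}

Since $t_0=1$, the group $A_\cL$ contains $t_a$ for all $a\in L_0$. For a finite set $J$ of good integers, we have
\begin{equation}\label{eq:member}
\prod_{a\in J}t_a\in A_\cL\iff J\subset B \text{ and } |J\cap L| \text{ is even for each block } L\neq L_0 .
\end{equation}
In particular, $a,b\in B$ lie in the same block if and only if $t_at_b\in A_\cL$. So $A_\cL$ determines the partition $\cL$ of $B$.

\begin{defin}
For a set $L$ of positive integers, put $r_\lambda(L)=\sum_{i\in L}r_i$. An NCP of $B_\lambda$ is \emph{even} if $r_\lambda(L)$ is even for each block $L\ne L_0$.
\end{defin}

The next two statements are the theorems of \cite[Section 2.1]{H1}.

\begin{thm}\label{thm:C}
For $G=Sp_{2n}$, the map $\cL\mapsto A_\cL$ is a bijection from the set of even NCPs of $B_\lambda$ onto $\Stab(e)$.
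\end{thm}

\begin{thm}\label{thm:BD}
For $G=SO_{2n+1}$ or $SO_{2n}$, we have
\[
\Stab(e)=\{A_e\cap A_\cL : \cL \text{ is an even NCP of } B_\lambda\}.
\]
\end{thm}

By \eqref{eq:member}, the group $A_e\cap A_\cL$ in Theorem~\ref{thm:BD} is generated by the elements $t_at_b$ with $a,b$ nonzero and in the same block. This is the form in which it appears in \cite{H1}.

Both theorems follow from one statement about $I(V)$. Let $\cF_e$ be the variety of flags $F_1\subset\dots\subset F_n$ of $e$-stable isotropic subspaces of $V$ with $\dim F_k=k$. In types B and C it is $\spr$. In type D with $n\geqslant1$, it is $Z_G(e)$-equivariantly the disjoint union of two copies of $\spr$. Let $\St(\lambda)$ be the set of stabilizers for the action of $Z/Z^\circ=E_\lambda$ on $\Irr(\cF_e)$. Let $\cN(\lambda)$ be the set of even NCPs of $B_\lambda$, where in type D we require in addition that $L_0=\{0\}$. Finally, put $S(\lambda)=\{A_\cL:\cL\in\cN(\lambda)\}$.

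\begin{thm}\label{thm:uniform}
In each of the types B, C and D, we have $\St(\lambda)=S(\lambda)$.
\end{thm}

\begin{rem}
The formulation in \cite{H1} also allows the full orthogonal groups. For $O_{2n+1}$ it is Theorem~\ref{thm:uniform}. For the disconnected group $O_{2n}$ some restriction on $\cL$, such as ours, is necessary. Indeed, for $e=0$ the two even NCPs of $\{0,1\}$ give two different subgroups, whereas each of $\Irr(\spr)$ and $\Irr(\cF_e)$ is a single orbit.
\end{rem}

\subsection{Domino moves}

\begin{defin}\label{def:move}
A \emph{move} $\lambda\to\mu$ is one of the following operations. Each comes with an element $\tau\in E$, and parts equal to $0$ are discarded.
\begin{enumerate}
\item The \emph{vertical move at $i$} is allowed if $r_i\geqslant2$. It replaces two parts $i$ by two parts $i-1$. We set $\tau=1$.
\item The \emph{horizontal move at $i$} is allowed if $i\geqslant 2$ is a good part of $\lambda$ and $r_{i-1}=0$. It replaces one part $i$ by $i-2$. We set $\tau=t_it_{i-2}$.
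\end{enumerate}
\end{defin}

In both cases $\mu$ is the Jordan type of a nilpotent element for a form of the same type in dimension $\dim V-2$. The two sides of Theorem~\ref{thm:uniform} satisfy the same recursion.

\begin{pro}\label{pro:geom}
If $\dim V\geqslant2$, then
$\St(\lambda)=\{E_\lambda\cap A'\langle\tau\rangle : \lambda\to\mu \text{ a move},\ A'\in\St(\mu)\}$.
\end{pro}

\begin{pro}\label{pro:comb}
If $\dim V\geqslant2$, then
$S(\lambda)=\{E_\lambda\cap A'\langle\tau\rangle : \lambda\to\mu \text{ a move},\ A'\in S(\mu)\}$.
\end{pro}

We deduce the theorems now, and prove the propositions in Sections~3 and~2.3 respectively.

\begin{proof}[Proof of Theorems~\ref{thm:C}, \ref{thm:BD} and \ref{thm:uniform}]
If $\dim V\leqslant1$, then $\cF_e$ is a point and the only element of $\cN(\lambda)$ is the partition with one block. Hence $\St(\lambda)=\{E_\lambda\}=S(\lambda)$. Theorem~\ref{thm:uniform} follows from the two propositions by induction on $\dim V$.

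In every type we get $\Stab(e)=\{A_e\cap A_\cL:\cL\in\cN(\lambda)\}$. Since $A_\cL$ determines $\cL$, this proves Theorem~\ref{thm:C}. It also proves Theorem~\ref{thm:BD} in type B. In type D, let $\cL$ be any even NCP. The total number of odd parts of $\lambda$ is even, so $r_\lambda(L_0\setminus\{0\})$ is even. Detaching $0$ from its block therefore gives an element of $\cN(\lambda)$, and it does not change $A_e\cap A_\cL$.
\end{proof}

\subsection{The action of moves on noncrossing partitions}

\begin{lem}\label{lem:ops}
Let $\cL$ be an NCP of $B$. Each of the following operations produces an NCP $\cL'$.
\begin{enumerate}
\item Add a good integer outside $B$ as a singleton block. Then $A_{\cL'}=A_\cL$.
\item Merge the blocks of two neighbors $a,b\in B$. Then $A_{\cL'}=A_\cL\langle t_at_b\rangle$.
\item Restrict to a subset $B'\subset B$ containing $0$. Then $A_{\cL'}=\langle t_a:a\in B'\rangle\cap A_\cL$.
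\end{enumerate}
\end{lem}

\begin{proof}
The formulas follow from the definition of $A_\cL$ and \eqref{eq:member}. The first and third operations clearly create no crossing. For the second, let $c<d$ lie in a block containing neither $a$ nor $b$. The neighbors $a,b$ are both inside or both outside $(c,d)$, and so are their entire blocks. Hence the merged block crosses no other block.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:comb}]
For a move $\lambda\to\mu$ at $i$, put $B=B_\lambda\cup B_\mu$. Let $L\subset B\setminus\{0\}$. If the move is horizontal, assume that $L$ contains both or neither of $i$ and $i-2$. Then Definition~\ref{def:move} gives
\begin{equation}\label{eq:parity}
r_\lambda(L)\equiv r_\mu(L)\pmod 2 .
\end{equation}

\textbf{Step 1: From $\mu$ to $\lambda$.} Let $\lambda\to\mu$ be a move at $i$, and let $\cM\in\cN(\mu)$. Extend $\cM$ to $B$ by singleton blocks. If the move is horizontal, merge the blocks of the neighbors $i$ and $i-2$. Call the result $\widehat\cM$, and let $\cM^\uparrow$ be its restriction to $B_\lambda$. By Lemma~\ref{lem:ops}, $\cM^\uparrow$ is an NCP and
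\begin{equation}\label{eq:up}
A_{\cM^\uparrow}=E_\lambda\cap A_\cM\langle\tau\rangle .
\end{equation}
On each block of $\widehat\cM$ not containing $0$, the number $r_\mu$ is even, and so $r_\lambda$ is even by \eqref{eq:parity}. Thus $\cM^\uparrow$ is even. In type D a horizontal move has $i-2\neq0$, so $\{0\}$ remains a block. Hence $\cM^\uparrow\in\cN(\lambda)$, which proves the inclusion $\supset$.

\textbf{Step 2: From $\lambda$ to $\mu$.} Let $\cL\in\cN(\lambda)$. We find a move, together with an NCP $\cK$ of $B$ that extends $\cL$, such that the restriction $\cM$ of $\cK$ to $B_\mu$ satisfies $\widehat\cM=\cK$. There are three cases.
\begin{enumerate}
\item \emph{$\lambda$ has a bad part $i$.} Then $r_i\geqslant2$, and we use the vertical move at $i$. Here $B=B_\mu=B_\lambda\cup\{i-1\}$. Take $\cK=\cL$, with the singleton $\{i-1\}$ added if $i-1\notin B_\lambda$. Then $\widehat\cM=\cM=\cK$.

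\item \emph{$\lambda$ has a good part $i$ such that $\{i\}$ is a block or $r_i\geqslant3$.} Again $r_i\geqslant2$, because $\cL$ is even, and we use the vertical move at $i$. Here $B=B_\lambda$, and we take $\cK=\cL$. The set $B\setminus B_\mu$ is empty unless $r_i=2$, in which case it is the block $\{i\}$. So $\widehat\cM=\cK$.

\item \emph{Neither of the above holds.} We claim that some block contains two neighbors $j<i$ of $B_\lambda$ with $i\geqslant2$.

Suppose that there is a block $L\neq L_0$, and choose one with $\max L-\min L$ minimal. No other block meets the interval $(\min L,\max L)$, since it would lie inside this interval and contradict minimality. As $L$ is not a singleton, its two largest elements are as claimed. If instead $L_0=B_\lambda$, take the two largest elements of $B_\lambda$. This fails only if $B_\lambda=\{0,1\}$. But then $\dim V\geqslant 2$ and $r_1\leqslant2$ force $\lambda=(1,1)$ in type D, where we required $L_0=\{0\}$. The claim follows.

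Since $\lambda$ has no bad parts, the horizontal move at $i$ is allowed. Here $B=B_\lambda\cup\{i-2\}$ and $j\leqslant i-2$. If $j=i-2$, take $\cK=\cL$. Otherwise $i-2\notin B_\lambda$, and we obtain $\cK$ by adding $i-2$ to the block of its neighbor $i$. This is an NCP by Lemma~\ref{lem:ops}. In either case $i$ and $i-2$ lie in the same block of $\cK$, and $B\setminus B_\mu\subset\{i\}$. So $\widehat\cM=\cK$.
\end{enumerate}
In all three cases, $r_\lambda$ is even on each block of $\cK$ not containing $0$, and so $r_\mu$ is even by \eqref{eq:parity}. In type D, the set $\{0\}$ is still a block. Hence $\cM\in\cN(\mu)$ and $\cM^\uparrow=\cL$. Now \eqref{eq:up} gives the inclusion $\subset$.
\end{proof}

\begin{exa}
In type C, let $\lambda=(8,6,4,2)$ and let $\cL$ have blocks $\{0\},\{2,8\},\{4,6\}$. The innermost block is $\{4,6\}$. The horizontal move at $6$ leads to $(8,4,4,2)$, with blocks $\{0\},\{2,8\},\{4\}$. The vertical move at $4$ then leads to $(8,3,3,2)$, with blocks $\{0\},\{2,8\}$. Continuing down to the empty partition produces a component of $\spr$ with stabilizer $\langle t_2t_8,\,t_4t_6\rangle$.
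\end{exa}

\section{Isotropic lines and $\Stab(e)$}

This section proves Proposition~\ref{pro:geom}.

\subsection{Generalities about centralizers and Springer fibers}

We use two standard facts. Put $c_i=r_i+r_{i+1}+\cdots=\dim K_i$.

The first is the structure of $Z$; see \cite[Sections 3.7, 5.1, 6.1]{CM} or \cite[Section 3]{J}. An $\mathfrak{sl}_2$-triple containing $e$ gives an orthogonal decomposition
\[
V=\bigoplus_{i\geqslant1}V_i,\qquad V_i=M_i\otimes S_i .
\]
Here $S_i$ is the simple $\mathfrak{sl}_2$-module of dimension $i$ with its invariant form. The space $M_i$ has dimension $r_i$ and carries a nondegenerate form, which is symmetric for good $i$ and alternating for bad $i$. Let $s_i$ span the kernel of $e$ in $S_i$. Then $s_i^\perp=eS_i$, and $K_i=\bigoplus_{j\geqslant i}M_j\otimes s_j$. We identify $K_i/K_{i+1}$ with $M_i$. We have
\[
Z=Q\ltimes U,\qquad Q=\prod_i I(M_i),
\]
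where $U$ is unipotent and acts trivially on each $K_i/K_{i+1}$. This is why \eqref{eq:class} identifies $Z/Z^\circ$ with $E_\lambda$. Note that \eqref{eq:class} does not involve the triple, and that $[z_1\oplus z_2]=[z_1][z_2]$ for orthogonal direct sums.

The second is that all irreducible components of $\spr$, and hence of $\cF_e$, have the same dimension \cite{Sp77}. By \cite[Corollary 3.3.24]{CG} and \cite[Corollary 6.1.4]{CM}, this dimension is given by
\begin{equation}\label{eq:dim}
\dim\cF_e=\tfrac12(\dim Z-n),\qquad
\dim Z=\sum_{i\text{ good}}\binom{c_i}{2}+\sum_{i\text{ bad}}\binom{c_i+1}{2}.
\end{equation}
The second formula is the usual one, $\dim Z=\frac12\sum_i c_i^2\pm\frac12\#\{\text{odd parts}\}$ with the sign $+$ in type C and $-$ otherwise, since $\lambda$ has $c_1-c_2+c_3-\cdots$ odd parts. For $\dim V\leqslant2$, all these statements are immediate.

\subsection{The first line of a flag}

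A line $\ell\subset\ker e$ lies in $K_i$ but not in $K_{i+1}$ for a unique $i$. Its image in $M_i$ is then a line. We call $\ell$ \emph{vertical of level $i$} if this image is isotropic in $M_i$, and \emph{horizontal of level $i$} otherwise. Vertical lines of level $i$ exist if and only if $r_i\geqslant2$. Horizontal ones exist if and only if $i$ is a good part of $\lambda$.

\begin{lem}\label{lem:orbits}
The lines of a given kind and level form one $Z$-orbit if there are any, and this orbit contains a line $\bC\,m\otimes s_i$ with $m\in M_i$. All these lines are isotropic in $V$, except for the horizontal lines of level $1$.
\end{lem}

\begin{proof}
By Witt's theorem, $I(M_i)$ is transitive on the isotropic lines of $M_i$, and on the non-isotropic ones. So it suffices to move $v=m\otimes s_i\neq0$ to $v+w$ for any given $w\in K_{i+1}$.

Write $w=e^{i-1}y$ with $y\in\bigoplus_{j>i}V_j$. Since $e^iy=0$, there is an endomorphism $\phi$ of $V$ commuting with $e$ that maps $V_i$ into $\bigoplus_{j>i}V_j$, kills the other $V_j$, and has $\phi(v)=w$. Indeed, send a suitable generator of the Jordan block $m\otimes S_i$ to $y$, and the remaining blocks to $0$. The adjoint $\phi^*$ commutes with $e$, kills $V_i$, and has image in $V_i$. As $w\in e^iV$, we get $\phi^*(w)\in e^iV_i=0$. Thus $x=\phi-\phi^*$ lies in the Lie algebra of $Z$ and satisfies $xv=w$ and $xw=0$. Hence $\exp(x)v=v+w$.

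The last assertion follows from $(v,v)=(m,m)(s_i,s_i)$, because $(s_i,s_i)=0$ exactly when $i\geqslant2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:geom}]
The map $\pi:F_\bullet\mapsto F_1$ from $\cF_e$ to the variety of isotropic lines in $\ker e$ is $Z$-equivariant. Fix one of the finitely many orbits $\cO$ in the target, and choose $\ell=\bC\,m\otimes s_i\in\cO$. Let $e'$ be the nilpotent element induced by $e$ on $V'=\ell^\perp/\ell$, and let $\mu$ be its Jordan type. Then $\pi^{-1}(\ell)=\cF_{e'}$. Each element $z$ of the stabilizer $Z_\ell$ of $\ell$ induces an element $z'$ of the centralizer $Z'$ of $e'$ in $I(V')$.

Let $N\subset M_i$ be $\bC m$ if $\ell$ is horizontal. If $\ell$ is vertical, let $N$ be a nondegenerate plane spanned by $m$ and a second isotropic vector $m'$. Put $W=N\otimes S_i$ and $W'=(\ell^\perp\cap W)/\ell$. We have $e$-stable orthogonal decompositions
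\[
V=W\oplus W^\perp,\qquad V'=W'\oplus W^\perp ,
\]
and
\[
W'=\begin{cases}
m\otimes (S_i/\bC s_i)\ \oplus\ m'\otimes eS_i & \text{if $\ell$ is vertical},\\
m\otimes (eS_i/\bC s_i) & \text{if $\ell$ is horizontal}.
\end{cases}
\]
So $\mu$ is obtained from $\lambda$ by replacing $(i,i)$ with $(i-1,i-1)$ in the vertical case, and $i$ with $i-2$ in the horizontal case.

\textbf{Step 1: The components of $\cF_e$.} For $X\in\Irr(\cF_{e'})$, consider the irreducible subset $Z^\circ X$ of $\pi^{-1}(\cO)$. The action map $Z\times\cF_{e'}\to\pi^{-1}(\cO)$ is a base change of the orbit map $Z\to\cO$, so it is open and surjective. The preimage of $Z^\circ X$ is $\bigcup_{g\in Z_\ell}Z^\circ g^{-1}\times gX$, a finite union of closed sets. Hence $Z^\circ X$ is closed in $\pi^{-1}(\cO)$. Its fiber over $\ell$ is $(Z^\circ\cap Z_\ell)X$, a union of components of $\cF_{e'}$, so its dimension is $\dim\cO+\dim\cF_{e'}$.

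The orbit $\cO$ is open in $\mathbb{P}(K_i)$, unless $\ell$ is vertical and $i$ is good, in which case it is open in a quadric hypersurface. Passing from $\lambda$ to $\mu$ lowers $c_i$ by $2$ in the vertical case, and lowers $c_i$ and $c_{i-1}$ by $1$ in the horizontal case. So \eqref{eq:dim} gives the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
$\ell$ & $\dim\cO$ & $\dim Z-\dim Z'$ & $\dim\cF_e-\dim\cF_{e'}$\\
\hline
vertical, $i$ good & $c_i-2$ & $2c_i-3$ & $c_i-2$\\
vertical, $i$ bad & $c_i-1$ & $2c_i-1$ & $c_i-1$\\
horizontal & $c_i-1$ & $c_i+c_{i-1}-1$ & $c_i-1+\frac12 r_{i-1}$\\
\hline
\end{tabular}
\end{center}
Thus the orbits with $\dim Z^\circ X=\dim\cF_e$ correspond exactly to the moves $\lambda\to\mu$ of Definition~\ref{def:move}. As $\cO$ and $X$ vary, the finitely many translates $zZ^\circ X$ with $z\in Z$ cover $\cF_e$. Since $\cF_e$ is equidimensional, its components are the closures of those translates that come from moves. From now on we assume that $\cO$ comes from a move.

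\textbf{Step 2: Comparison of the component groups.} We claim that
\begin{equation}\label{eq:R}
\{([z],[z']):z\in Z_\ell\}=\{(a,b)\in E_\lambda\times E_\mu: ab\in\langle\tau\rangle\}.
\end{equation}
The homomorphism $z\mapsto([z],[z'])$ is trivial on $Z_\ell^\circ$. Let $z=qu\in Z_\ell$ with $q\in Q$ and $u\in U$. As $u$ acts trivially on $K_i/K_{i+1}$, the element $q$ preserves $\bC m$, and hence $\ell$. So $u$ lies in $U\cap Z_\ell$, which is unipotent and therefore connected. We may thus replace $Z_\ell$ by $Q_\ell=Q\cap Z_\ell$.

Let $Q^\flat=I(N^\perp)\times\prod_{j\neq i}I(M_j)$, where $N^\perp$ is taken in $M_i$. This is the analogue of $Q$ for $W^\perp$. In the horizontal case, $Q_\ell=\{\pm1_W\}\times Q^\flat$. In the vertical case, the stabilizer of $\bC m$ in $I(M_i)$ is the semidirect product of $\bC^\times\times I(N^\perp)$ with a unipotent group, so $Q_\ell=Q_\ell^\circ\,Q^\flat$.

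An element $z\in Q^\flat$ acts trivially on $W$ and on $W'$, so $[z]=[z']$. This class ranges over $E_\nu$, where $\nu$ is the Jordan type of $e$ on $W^\perp$. Since $W$ and $W'$ have no Jordan block size in common, $E_\nu=E_\lambda\cap E_\mu$. Hence $Q^\flat$ contributes exactly the pairs $(a,b)\in E_\lambda\times E_\mu$ with $ab=1$. In the horizontal case, the remaining generator $-1_W$ contributes $(t_i,t_{i-2})$. This proves \eqref{eq:R}.

\textbf{Step 3: The stabilizers.} Let $A'\subset E_\mu$ be the stabilizer of $X$. Because $E_\lambda$ is abelian, all translates of the component $\overline{Z^\circ X}$ have the same stabilizer. Because $Z^\circ X$ is closed in $\pi^{-1}(\cO)$, this is the stabilizer of $Z^\circ X$.

Suppose that $z\in Z$ preserves $Z^\circ X$. Then $z\ell\in Z^\circ\ell$, so after multiplying $z$ by an element of $Z^\circ$ we may assume that $z\in Z_\ell$. Taking fibers over $\ell$, we get $zX\subset(Z^\circ\cap Z_\ell)X$. After multiplying $z$ by an element of $Z^\circ\cap Z_\ell$, we may therefore assume that $zX=X$. Conversely, every $z\in Z_\ell$ with $zX=X$ preserves $Z^\circ X$. By \eqref{eq:R}, the stabilizer of $Z^\circ X$ in $E_\lambda$ is
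\[
\{[z]: z\in Z_\ell,\ [z']\in A'\}
=\{a\in E_\lambda: ab\in\langle\tau\rangle\text{ for some }b\in A'\}
=E_\lambda\cap A'\langle\tau\rangle .
\]
Letting the move and the component $X$ vary gives the proposition.
\end{proof}

\end{document}
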